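\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\BR}{\mathbb R}\newcommand{\BC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}\newcommand{\ft}{\mathfrak t}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
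\newcommand{\bG}{\mathbf G}\newcommand{\bGa}{\boldsymbol\Gamma}\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}\newcommand{\bk}{\mathbf k}
\newcommand{\bnu}{\boldsymbol\nu}\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\ii}{\mathrm i}\newcommand{\ee}{\mathrm e}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\Det}{\operatorname{Det}}
\newcommand{\End}{\operatorname{End}}\newcommand{\ch}{\operatorname{ch}}
\newcommand{\const}{\mathrm{const}\cdot}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Weighted Bergman Inner Products and Parseval--Plancherel-Type Formulas for Arbitrary Holomorphic Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D=G/K$ be a bounded symmetric domain, and let $\cH_\tau(D,V)$ be a holomorphic discrete series representation with an arbitrary minimal $K$-type $(\tau,V)$. For a symmetric pair $(G,G_1)$ of holomorphic type, the Parseval--Plancherel-type formula for the restriction to $G_1$ is governed by Gram matrices on the multiplicity spaces. Nakahama computed them for $\dim V=1$, where they are numbers. We compute them for every $V$ and every such pair, as an ordered product of explicit rank-one factors and one operator which does not depend on the component. The case $G_1=K$ extends the Faraut--Kor\'anyi norm formula to all vector-valued holomorphic discrete series. We also factor the determinant of each Gram matrix into linear terms, even for non-symmetric $G_1$. This gives the Parseval--Plancherel constant of every component of multiplicity one in closed form. For symmetric pairs of anti-holomorphic type, we factor the matrix symbol of the Berezin transform in the same way.
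\end{abstract}

\tableofcontents

\section{Introduction}

In this article we determine the Parseval--Plancherel-type formulas for restrictions of holomorphic discrete series representations, with no assumption on the minimal $K$-type.

Let $D\simeq G/K$ be a bounded symmetric domain in $\fp^+$, and let $(\tau,V)$ be an irreducible unitary representation of the universal covering group $\widetilde K$. We write $\tau=\chi^{-\lambda}\otimes\tau_0$, where $\chi$ is the standard character. For large $\lambda$, the group $\widetilde G$ acts unitarily on the weighted Bergman space $\cH_\tau(D,V)$ of $V$-valued holomorphic functions. A symmetric pair $(G,G_1)$ of holomorphic type gives a splitting $\fp^+=\fp_1^+\oplus\fp_2^+$ with $G_1/K_1\simeq D\cap\fp_1^+$. The restriction of $\cH_\tau(D,V)$ to $\widetilde G_1$ is a discrete sum, and the minimal $\widetilde K_1$-types of its components make up the space $\cP(\fp_2^+)\otimes V$ of $V$-valued polynomials on $\fp_2^+$ \cite{JV,K}. To decompose the norm, one needs the operator $C$ which compares the weighted Bergman inner product with the Fischer inner product:
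\[
\langle f,g\rangle_\tau=\langle Cf,g\rangle_F,\qquad f,g\in\cP(\fp_2^+)\otimes V.
\]
It is given by a matrix $C_\nu$ on the multiplicity space of each $\widetilde K_1$-type $\nu$.

For $\dim V=1$ the multiplicities are at most one. The numbers $C_\nu$ were found by Faraut--Kor\'anyi \cite{FK0} for $G_1=K$, and by Nakahama \cite{N2} for all symmetric pairs of holomorphic type (see also \cite{KP}). For $\dim V>1$ much less has been known, even when $G_1=K$. That case was solved for special families of $V$, whose $K$-types are multiplicity-free or nearly so, in \cite{HLZ,N0,OZ}. For general $V$ there are Jantzen's determinant \cite{J2} and recursions in the degree \cite{R}. Tensor products for the conformal groups were treated in \cite{KKS} by Fourier transform. The recent papers \cite{N3,N4,OV1,OV2} concern the construction of the intertwining operators.

A small example shows what changes. Let $G=\mathrm{Sp}(2,\BR)$, $G_1=K$ and $V=S^2(\BC^2)^\vee$. One $K$-type occurs twice in degree two, and in a suitable basis we shall find
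\[
C_\nu^{-1}=\begin{pmatrix}\lambda+2&0\\ \frac12&\lambda+\frac12\end{pmatrix}
\begin{pmatrix}\lambda-\frac12&-\frac12\\ -\frac12&\lambda-\frac12\end{pmatrix}.
\]
The eigenvalues are irrational functions of $\lambda$, so they are not products of Pochhammer symbols. However, the matrix factors, and so does its determinant.

We prove that both facts hold in general. Let $r$ be the rank of $\fp_2^+$. A highest weight vector $f\in\cP(\fp_2^+)\otimes V$ of weight $\nu$ is determined by its value at a suitable maximal tripotent $e\in\fp_2^+$. Our main result (Theorem~\ref{thm_main}) has the form
\begin{equation}\label{intro}
(C_\nu f)(e)=\const\bG_\tau\;\Gamma_r^{-1}\ee^{-\square_{r-1}}\Gamma_{r-1}^{-1}\cdots\ee^{-\square_1}\Gamma_1^{-1}\;\cE\;\bc_{rr}\cdots\bc_{12}\bc_{11}\,f(e).
\end{equation}
Here $\Gamma_j$ is essentially Euler's gamma function of a diagonal matrix, $\ee^{-\square_j}$ and $\cE$ are finite exponential series, and $\bc_{ij}$ is a $c$-function of a real hyperbolic space. The operator $\bG_\tau$ does not depend on $\nu$. It plays the role of the numerator of the Faraut--Kor\'anyi quotient $\Gamma_\Omega(\lambda)/\Gamma_\Omega(\lambda+\mathbf m)$. We define it by an integral, which is elementary when $e$ is maximal in $\fp^+$, for instance for $G_1=K$ and for tensor products. The proof does not use the classification, and the case $\dim V=1$ contains the top term formulas of \cite{N2}.

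Our second result (Theorem~\ref{thm_det}) writes $\det C_\nu$ as a product of linear factors indexed by the noncompact roots of $G$ and $G_1$. It contains no unevaluated constant, and $G_1$ need not be symmetric. Our third result (Theorem~\ref{thm_anti}) is the counterpart of \eqref{intro} for symmetric pairs of anti-holomorphic type. There the scalar case is due to \cite{Ne,UU,Z} among others, and the matrix-valued problem was taken up in \cite{vDP}.

Several ideas come from earlier work. Lemma~\ref{lem_key} extends the inverse Laplace formula of \cite[Corollary 4.3]{N1} from scalar representations on tube domains to arbitrary $\tau$ and $e$. Operator-valued gamma functions of cones go back to Gross--Kunze \cite{GK}. The factors $\bc_{ij}$ come from the Gindikin--Karpelevich method (see \cite{S}). Theorem~\ref{thm_det} compares the determinants of two contravariant forms, as was done for tensor products in \cite{J1} (see also \cite{M}).

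The plan is as follows. Section~\ref{sec_pre} fixes the notation, and Section~\ref{sec_key} proves two lemmas. Section~\ref{sec_hol} treats symmetric pairs of holomorphic type and gives examples. Section~\ref{sec_det} computes the determinants, and Section~\ref{sec_anti} treats the anti-holomorphic type.

\section{Preliminaries}\label{sec_pre}

Our notation is close to that of \cite{N2}. For Jordan theory we refer to \cite{FK,L}.

\subsection{Holomorphic discrete series representations}

Let $\fp^\pm$ be a Hermitian positive Jordan triple system, not necessarily simple. Let $\fg^\BC=\fp^+\oplus\fk^\BC\oplus\fp^-$ be the associated Lie algebra, with $[x,y]=D(x,y)=\{x,y,\cdot\}$ for $x\in\fp^+$, $y\in\fp^-$. A bar denotes the conjugation with respect to $\fg$. Let $(\cdot|\cdot)$ be the invariant bilinear form with $(e|\bar e)=1$ for primitive tripotents $e$. Let $Z\in\fk^\BC$ act on $\fp^\pm$ by $\pm1$, and let $\chi$ be the character of $\widetilde K^\BC$ with $d\chi([x,y])=(x|y)$. For $k\in\widetilde K^\BC$ we put $k^*:=\bar k^{-1}$.

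Define $gx\in\fp^+$ and $\kappa(g,x)\in K^\BC$ by $g\exp x\in\exp(gx)\kappa(g,x)P^-$. The Bergman operator is $B(x,y)=\kappa(\exp(-y),x)^{-1}$, and we put $h(x):=\chi(B(x,\bar x))$. Fix an irreducible unitary representation $(\tau_0,V)$ of $\widetilde K$, and let $\tau=\chi^{-\lambda}\otimes\tau_0$ with $\lambda\in\BR$. We set
\[
(\hat\tau(g)f)(x):=\tau(\kappa(g^{-1},x))^{-1}f(g^{-1}x).
\]
This makes sense locally for all $g\in G^\BC$, once a lift of $\kappa$ to $\widetilde K^\BC$ is chosen. The inner product of $\cH_\tau(D,V)$ is
\[
\langle f,g\rangle_\tau:=a_\tau\int_D\bigl(\tau(B(x,\bar x))^{-1}f(x),g(x)\bigr)\Det B(x,\bar x)^{-1}dx,
\]
where $a_\tau$ is chosen so that constants keep their norms. The reproducing kernel is $\tau(B(x,\bar y))$.

Let $\langle\cdot,\cdot\rangle_F$ be the Fischer inner product on $\cP_V:=\cP(\fp^+)\otimes V$, whose reproducing kernel is $\ee^{(x|\bar y)}$. Define an operator $S$ on $\cP_V$ by comparing Taylor coefficients in
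\[
S\bigl(\ee^{(\cdot|y)}v\bigr)=\tau(B(\cdot,y))v=\hat\tau(\exp y)v,\qquad y\in\fp^-,\ v\in V.
\]
Under $\cP(\fp^+)\simeq\mathcal U(\fp^-)$, the space $\cP_V$ is a generalized Verma module, and $\langle S\,\cdot,\cdot\rangle_F$ is its contravariant form. In degree $l$, the operator $S$ is a polynomial in $\lambda$ with leading term $\lambda^l$. In the holomorphic discrete range we have
\begin{equation}\label{eq_S}
\langle f,g\rangle_\tau=\langle S^{-1}f,g\rangle_F,\qquad
\bigl\langle f,\ee^{(\cdot|\bar z)}v\bigr\rangle_\tau=\bigl((S^{-1}f)(z),v\bigr).
\end{equation}

\subsection{Restriction to subgroups}\label{sub_res}

Let $\fg_1\subset\fg$ be any subalgebra containing $\ii Z$, where $\ii=\sqrt{-1}$. It is stable under the Cartan involution, hence reductive, and $\fg_1^\BC=\fp_1^+\oplus\fk_1^\BC\oplus\fp_1^-$. All symmetric subalgebras of holomorphic type are of this form. Let $\fp_2^+$ be the orthogonal complement of $\fp_1^+$, and let $D_1:=D\cap\fp_1^+$.

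Since $\fp^+$ acts by translations, the $\fp_1^+$-null vectors in $\cP_V$ form the space $\cN:=\cP(\fp_2^+)\otimes V$. Fix a Cartan subalgebra $\ft_1\subset\fk_1$ and a positive system. Let $\cM_\nu\subset\cN$ be the space of highest weight vectors of weight $\nu$, so that $\cN=\bigoplus_\nu W_\nu\otimes\cM_\nu$ with $W_\nu$ irreducible. The \emph{top term}
\[
Cf:=(S^{-1}f)|_{\fp_2^+},\qquad f\in\cN,
\]
is a $\widetilde K_1$-equivariant operator on $\cN$, rational in $\lambda$. We put $C_\nu:=C|_{\cM_\nu}$.

Let $\cF_\nu\colon\cH_\tau(D,V)\to\cH(D_1,W_\nu)\otimes\cM_\nu$ be the $\widetilde G_1$-intertwining operator which sends each $f\in W_\nu\otimes\cM_\nu$ to the constant function $f$. We normalize the inner product of the target to be the Fischer inner product on constants. The following is the matrix form of \cite[Proposition 2.6]{N2}.

\begin{Proposition}\label{prop_PP}
For $F\in\cH_\tau(D,V)$ we have $\|F\|_\tau^2=\sum_\nu\langle(1\otimes C_\nu)\cF_\nu F,\cF_\nu F\rangle$.
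\end{Proposition}

\begin{proof}
The eigenvalues of $Z$ on $\cP_V$ are bounded above and have finite multiplicities. Hence this unitary $\fg_1$-module is the orthogonal sum of its isotypic components, generated by the spaces $W_\nu\otimes\cM_\nu$. On each component both sides are invariant forms, and they agree on $W_\nu\otimes\cM_\nu$ by \eqref{eq_S}.
\end{proof}

\subsection{Partial Cayley transforms}

Let $e\in\fp^+$ be a tripotent. We write its Peirce decomposition as
\[
z=w+u+z_0\in\fp^+(e)_2\oplus\fp^+(e)_1\oplus\fp^+(e)_0 .
\]
Here $\fp^+(e)_2=\fn^+\oplus\ii\fn^+$, where $\fn^+$ is a Euclidean Jordan algebra with unit $e$, determinant $\det$ and symmetric cone $\Omega$. Put
\[
k_u:=D(u,\bar e),\qquad k_u^*:=D(e,\bar u),\qquad c_e:=\exp\tfrac\pi4(e-\bar e),\qquad\omega:=c_e^2 .
\]
By $\mathfrak{sl}_2$-theory, $\Ad(\omega)$ acts as follows, where $x\in\fn^+$:
\begin{equation}\label{eq_Ad}
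x\mapsto-\bar x,\qquad\bar x\mapsto-x,\qquad u\mapsto k_u\mapsto-u,\qquad z_0\mapsto z_0 .
\end{equation}
For $\Re w\in\Omega$ let $P(w):=\kappa(\omega^{-1},w)^{-1}$, lifted so that $P(e)=1$. Then $\omega^{-1}w=-w^{-1}$, $P(w)=\exp D(\log w,\bar e)$ and $\chi(P(w))=\det w$. We define the \emph{partial inversion} by $\cJ f:=\hat\tau(\omega)\bigl(f(-\,\cdot)\bigr)$. By \eqref{eq_Ad},
\begin{equation}\label{eq_J}
\cJ f(w+u+z_0)=\tau\bigl(P(w)\ee^{k_u}\bigr)f\bigl(\ee^{-k_u}w^{-1}-z_0\bigr).
\end{equation}

If $\Re w\in a+\overline\Omega$ for a fixed $a\in\Omega$, then the singular values of $w$ are bounded below. Also, $\|\tau_0(k)\|$ is bounded by a power of $\|k\|+\|k^{-1}\|$. Hence on this set
\begin{equation}\label{eq_est}
|\det w|\ge\const(1+|w|),\qquad\|\tau(P(w))\|\le\const(1+|w|)^{N-\lambda}.
\end{equation}
Here and below, $N$ denotes various numbers independent of $\lambda$.

The image $\cS:=c_eD\subset\fp^+$ is a Siegel domain. We use the following facts \cite[Section 10]{L}. The group
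\[
N_e:=\exp\{\ii y+u+k_u^*\mid y\in\fn^+,\ u\in\fp^+(e)_1\}\subset c_eGc_e^{-1}
\]
acts on $\cS$ by affine maps. Each point of $\cS$ is uniquely $n(x+z_0)$ with $n\in N_e$, $x\in\Omega$ and $z_0\in D\cap\fp^+(e)_0$. On $\cS$ we have $\Re w\in\Omega$ and $|u|^2\le4\Re(w|\bar e)$.

Put $B_e(z,y):=\kappa(\exp(-y)\omega^{-1},z)^{-1}$. Since $\bar c_e=c_e^{-1}$, we have
\[
B_e(z,\bar\zeta)=\kappa(c_e^{-1},z)^{-1}B\bigl(c_e^{-1}z,\overline{c_e^{-1}\zeta}\bigr)\kappa(c_e^{-1},\zeta)^{*-1}.
\]
Thus $\hat\tau(c_e)$ carries $\langle\cdot,\cdot\rangle_\tau$ to the inner product $\langle\cdot,\cdot\rangle_\cS$ obtained by replacing $D,B$ with $\cS,B_e$. Its reproducing kernel is $\cK(z,\zeta):=\tau(B_e(z,\bar\zeta))$. The weight $B_e(z,\bar z)$ does not depend on $\Im w$, and \eqref{eq_Ad} gives
\begin{equation}\label{eq_shift}
B_e(z+a,y)=B_e(z,y+\bar a),\qquad a\in\fn^+ .
\end{equation}

\section{Key lemmas}\label{sec_key}

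Lebesgue measures on subspaces of $\fp^+$ are normalized by the norm $|x|^2=(x|\bar x)$.

\subsection{A Laplace-type formula}

Let $\lambda$ be large. For $f\in\cP_V$ and $a\in\Omega$ put
\[
\Phi f(u+z_0):=\int_{\fn^+}\ee^{(a+\ii y|\bar e)}\cJ f(a+\ii y+u+z_0)\,dy .
\]
By \eqref{eq_J}, \eqref{eq_est} and Cauchy's theorem, this is a $V$-valued polynomial independent of $a$. For any $V$-valued polynomial $\phi(u+z_0)$ put
\begin{equation}\label{eq_G}
\bG_\tau\phi:=a_\tau\int_{\cS\cap\{\Im w=0\}}\ee^{-2(w|\bar e)}\tau(B_e(z,\bar z))^{-1}\phi(u+z_0)\Det B_e(z,\bar z)^{-1}dz\in V .
\end{equation}

\begin{Lemma}\label{lem_key}
For large $\lambda$ and all $f\in\cP_V$, we have $(S^{-1}f)(e)=\bG_\tau\Phi f$.
\end{Lemma}

\begin{proof}
Let $g(z):=\ee^{-(z|\bar e)}v'$ with $v'\in V$, and $\tilde g:=\hat\tau(c_e^{-1})g$. We first show that
\begin{equation}\label{eq_L1}
\int_D\|\tau(B(x,\bar x))^{-1}\|\,|\tilde g(x)|\Det B(x,\bar x)^{-1}dx<\infty .
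\end{equation}
A computation in $\mathrm{SL}_2$ gives $c_e^{-1}\in P^+K^\BC\omega^{-1}\exp e$. So $\kappa(c_e^{-1},z)$ equals $\ee^{-k_u}P(w+e)^{-1}$ up to a constant left factor. Let $z=c_ex$. Then $h(x)|\det(w+e)|^2$ is proportional to $\chi(B_e(z,\bar z))$, and so does not depend on $\Im w$. Since $h\le1$, we get
\[
h(x)\le\det(\Re w+e)^2\,|\det(w+e)|^{-2}.
\]
In the variable $z$, the integrand of \eqref{eq_L1} is therefore at most a constant times
\[
h(x)^{\lambda-N}|\det(w+e)|^{\lambda+N}\ee^{-\Re(w|\bar e)}
\le\const\det(\Re w+e)^{2\lambda}(1+|w|)^{3N-\lambda}\ee^{-\Re(w|\bar e)}.
\]
This is integrable over $\cS$ for large $\lambda$. The same bounds show that \eqref{eq_G} converges.

For $x'\in D$, the homogeneous expansion of $\tau(B(\cdot,\bar x'))$ converges uniformly on $\overline D$. By \eqref{eq_L1} and rotation invariance, each term pairs only with the part of $\tilde g$ of the same degree. Hence the reproducing formula holds for $\tilde g$, that is,
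\[
\langle\cK(\cdot,\zeta)v,g\rangle_\cS=(v,g(\zeta)),\qquad\zeta\in\cS .
\]
The kernels $\tau(B(\cdot,\bar x'))$ are bounded on $D$, locally uniformly in $x'$, so we may differentiate in $\bar\zeta$ under the integral.

Now let $f_y:=\tau(B(\cdot,y))v$ for small $y\in\fp^-$. By \eqref{eq_shift} we have $\cJ f_y(z+e)=\tau(B_e(z,\bar e-y))v$. Therefore
\[
\langle\cJ f_y(\cdot+e),g\rangle_\cS=\ee^{-(e|\bar e)}\bigl(\ee^{(e|y)}v,v'\bigr).
\]
Comparing Taylor coefficients in $y$, we get for all $f\in\cP_V$
\[
\langle\cJ f(\cdot+e),g\rangle_\cS=\ee^{-(e|\bar e)}\bigl((S^{-1}f)(e),v'\bigr).
\]
On the left, write $\overline{\ee^{-(w|\bar e)}}=\ee^{-(e|\bar e)}\ee^{-2\Re(w|\bar e)}\ee^{(w+e|\bar e)}$ and integrate first over $\Im w$. The result is $\ee^{-(e|\bar e)}(\bG_\tau\Phi f,v')$.
\end{proof}

\subsection{Operator-valued gamma functions}\label{sub_gamma}

Let $\fn_2^+\subset\fn^+$ be a Jordan subalgebra of dimension $n_2$, with cone $\Omega_2$ and a Jordan frame $e_1+\dots+e_r=e$. Put
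\[
h_j:=D(e_j,\bar e_j),\qquad\varepsilon_j:=(e_j|\bar e_j),\qquad\fa:=\textstyle\bigoplus_j\BR h_j .
\]
Let $\fn^+_{2,ij}$ be the Peirce spaces of $\fn_2^+$, and let $d_{ij}:=\dim\fn^+_{2,ij}$ for $i<j$. The triangular group $T\subset\widetilde K^\BC$, with Lie algebra $\fa\oplus\bigoplus_{i<j}D(\fn^+_{2,ij},\bar e_i)$, acts simply transitively on $\Omega_2$. We write $x=t_xe$ and $\check t:=(t^*)^{-1}$, and let $d^*x:=\Det(t_x|_{\fn_2^+})^{-1}dx$ be the invariant measure. For $\bs\in\BC^r$, let $t\mapsto\Delta_\bs(te)$ be the character of $T$ with $\exp(\sum t_jh_j)\mapsto\ee^{2\sum s_jt_j}$.

Let $\varrho$ be a finite-dimensional representation of $\check T$ on which $\fa$ acts diagonalizably. Put
\begin{gather*}
A_j:=s_j-\frac12\sum_{i<j}d_{ij}-\frac12d\varrho(h_j),\qquad\Gamma_j:=\varepsilon_j^{\frac12-A_j}\Gamma(A_j),\qquad
\square_j:=\frac12\sum_\xi d\varrho\bigl(D(e_j,\bar\xi)\bigr)^2,
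\end{gather*}
where $\xi$ runs over an orthonormal basis of $\bigoplus_{k>j}\fn^+_{2,jk}$. The operators $\square_j$ are nilpotent.

\begin{Lemma}\label{lem_gamma}
Suppose that all eigenvalues of all $A_j$ have positive real parts.
\begin{enumerate}
\item[$(1)$] The integral $\bGa_\varrho(\bs):=\int_{\Omega_2}\ee^{-(e|\bar x)}\Delta_\bs(x)\varrho(\check t_x)\,d^*x$ converges absolutely, and
\[
\bGa_\varrho(\bs)=(2\pi)^{(n_2-r)/2}\,\Gamma_1\ee^{\square_1}\Gamma_2\ee^{\square_2}\cdots\ee^{\square_{r-1}}\Gamma_r .
\]
In particular it is invertible.
\item[$(2)$] Let $F$ be a function on $\Omega_2$ with $F(\check te)=\Delta_\bs(te)\varrho(\check t)F(e)$ for all $t\in T$. Then
\[
F(w)=\int_{\Omega_2}\ee^{-(w|\bar x)}\Delta_\bs(x)\varrho(\check t_x)\,\bGa_\varrho(\bs)^{-1}F(e)\,d^*x .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We use the triangular coordinates of \cite[Proposition VI.3.8]{FK}:
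\[
t=x_1^{h_1/2}\,\ee^{D(\xi_1,\bar e_1)}\,x_2^{h_2/2}\cdots\ee^{D(\xi_{r-1},\bar e_{r-1})}\,x_r^{h_r/2},\qquad x_j>0,\quad\xi_j\in\bigoplus_{k>j}\fn^+_{2,jk}.
\]
For $x=te$ we have $(e|\bar x)=\sum\varepsilon_jx_j+\frac12\sum|\xi_j|^2$, $\Delta_\bs(x)=\prod x_j^{s_j}$, and
\[
d^*x=\prod_j\varepsilon_j^{1/2}x_j^{-1-\frac12\sum_{i<j}d_{ij}}\,dx_j\,d\xi_j .
\]
The element $\check t$ is the product, in the same order, of the factors $x_j^{-h_j/2}$ and $\ee^{-D(e_j,\bar\xi_j)}$. So the integral splits. The integral over $x_j$ is $\Gamma_j$. For fixed $j$ the elements $D(e_j,\bar\xi_j)$ commute, because $\operatorname{ad}h_j$ has no eigenvalue $2$ on $\fk^\BC$. Hence the Gaussian integral over $\xi_j$ is $(2\pi)^{\sum_{k>j}d_{jk}/2}\ee^{\square_j}$.

(2) Put $w=\check te$ and substitute $x\mapsto tx$.
\end{proof}

\begin{Remark}\label{rem_G}
Suppose $e$ is maximal in $\fp^+$. At the point $z=\exp(u+k_u^*)x$ with $x\in\Omega$, we have $B_e(z,\bar z)=\ee^{k_u^*}P(2x)\ee^{k_u}$ and $(w|\bar e)=(x|\bar e)+\frac12|u|^2$. Hence
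\begin{gather*}
\bG_\tau\phi=a_\tau\int_{\fp^+(e)_1}\ee^{-|u|^2}\tau(\ee^{-k_u})\,\gamma_\tau\,\tau(\ee^{-k_u^*})\phi(u)\,du,\\
\gamma_\tau:=\int_\Omega\ee^{-2(x|\bar e)}\tau(P(2x))^{-1}\Det P(2x)^{-1}dx .
\end{gather*}
The first integral is a Gaussian moment of a polynomial. Since $P(te)=tt^*$, the second is evaluated by Lemma~\ref{lem_gamma}\,(1), applied to $\fn^+$ and the representation on $\End V$. If $e$ is not maximal, \eqref{eq_G} contains a further integration over $D\cap\fp^+(e)_0$, which we do not carry out.
\end{Remark}

\section{Case $(G,G_1)$ is symmetric of holomorphic type}\label{sec_hol}

Let $\sigma$ be a $\BC$-linear involution of the triple system, with $\fp_1^+=(\fp^+)^\sigma$, $\fp_2^+=(\fp^+)^{-\sigma}$ and $\fg_1=\fg^\sigma$. This includes $G_1=K$ and tensor products. Take a Jordan frame $e_1,\dots,e_r$ of $\fp_2^+$, let $e:=\sum e_j$, and put
\[
\fn_l^+:=\fn^+\cap\fp_l^+,\qquad U_l:=\fp^+(e)_1\cap\fp_l^+,\qquad l=1,2 .
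\]
Since $e$ is maximal in $\fp_2^+$, we have $\fp^+(e)_0\subset\fp_1^+$. We apply Section~\ref{sub_gamma} to $\fn_2^+$.

Let $\epsilon_j\in\fa^*$ be dual to the $h_j$. For $i\le j$, let $\fn^+_{1,ij}\subset\fn_1^+$ be the space of weight $\epsilon_i+\epsilon_j$, and let $m_{ij}=m_{ji}$ be its dimension. For $y\in\fn^+_{1,ij}$ there is a number $\|y\|\ge0$ with
\[
y^2=\|y\|^2(e_i+e_j)\quad(i<j),\qquad y^2=\|y\|^2e_i\quad(i=j).
\]
Indeed, $y^2\in\fn_2^+$ is a combination of $e_i$ and $e_j$ by the Peirce rules. For $i<j$ the identity $y(y^2e_i)=y^2(ye_i)$ shows that the two coefficients agree.

We choose $\ft_1$ with $\fa\subset\ii\ft_1$. We choose the positive system of $\fk_1$ to contain all roots which are positive on $H:=-\sum3^{-j}h_j$. For a highest weight $\nu$ we put $\nu_j:=-\frac12\nu(h_j)$ and
\begin{gather*}
\delta_j:=m_{jj}+\frac12\sum_{i\ne j}m_{ij},\qquad s_{ii}:=\nu_i-\frac12\sum_{k<i}m_{ki},\\
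s_{ij}:=\nu_i+\nu_j-m_{ii}-\frac12\sum_{k<i}(m_{ki}+m_{kj})-\frac12\sum_{i<l<j}m_{il},\qquad i<j .
\end{gather*}
We write $\bnu=(\nu_j)$ and $\bde=(\delta_j)$. Finally we define
\begin{gather*}
\bc_{ij}(s):=\int_{\fn^+_{1,ij}}(1+\|y\|^2)^{-s}\,\tau\bigl(\exp\ii D(\arctan y,\bar e)\bigr)\,dy\in\End V,\\
\cE\colon V\longrightarrow\cP(U_1)\otimes V,\qquad(\cE v)(u):=\tau(\ee^{k_u})v,
\end{gather*}
with $\bc_{ij}=1$ if $m_{ij}=0$. The group $\check T$ acts on $\cP(U_1)\otimes V$ by $(\varrho(l)\phi)(u):=\tau(l)\phi(l^{-1}u)$, preserving degrees.

\subsection{Results on weighted Bergman inner products}

\begin{Theorem}\label{thm_main}
The map $\cM_\nu\to V$, $f\mapsto f(e)$, is injective. For large $\lambda$ and $f\in\cM_\nu$, we have
\[
(C_\nu f)(e)=(2\pi)^{n_2}\,\bG_\tau\,\bGa_\varrho(\bnu-\bde)^{-1}\,\cE\,\bc(\nu)\,f(e).
\]
Here $\bGa_\varrho$ is the product in Lemma~{\rm\ref{lem_gamma}\,(1)}, and
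\[
\bc(\nu):=\bc_{rr}(s_{rr})\cdots\bc_{22}(s_{22})\,\bc_{1r}(s_{1r})\cdots\bc_{12}(s_{12})\,\bc_{11}(s_{11}),
\]
with the pairs $i\le j$ in lexicographic order from right to left.
\end{Theorem}

\begin{Remark}\label{rem_c}
(1) Since $C_\nu$ is rational in $\lambda$, the theorem determines it for every $\lambda$. The number and the sizes of the factors do not depend on $\nu$.

(2) Let $m=m_{ij}$. The elements $\frac\ii2D(y,\bar e)$ with $y\in\fn^+_{1,ij}$, $\|y\|=1$, are standard generators of $\mathfrak{so}(m+1)$, and their brackets span $\mathfrak{so}(m)$. Thus $\bc_{ij}$ is the Harish-Chandra $c$-function of $\mathfrak{so}(m+1,1)$ for the module $V$, which is known \cite{EKM}. On the part of $V$ of type $\Lambda$ under $\mathfrak{so}(m+1)$ and type $\Lambda'$ under $\mathfrak{so}(m)$, it is the scalar
\[
\Bigl(\frac{|y|}{\|y\|}\Bigr)^m b_m(s)\,
\frac{\prod_{l=1}^{\lfloor m/2\rfloor}\Gamma(s-m+l-\Lambda'_l)\,\Gamma(s-l+\Lambda'_l)}
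{\prod_{l=1}^{\lceil m/2\rceil}\Gamma(s-m+l-\Lambda_l)\,\Gamma(s-l+1+\Lambda_l)} .
\]
Here $|y|/\|y\|$ is the constant ratio of the two norms on $\fn^+_{1,ij}$. Also $b_m(s)=\pi^{m/2}$ for even $m$, and $b_m(s)=\pi^{(m+1)/2}2^{m+1-2s}\Gamma(2s-m)$ for odd $m$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $f\in\cM_\nu$. The nilpotent part of the Lie algebra of $T$ has the weights $\epsilon_j-\epsilon_i$ with $i<j$. The elements $k_u$ with $u\in U_2$ are sums of vectors of weights $-\epsilon_j$. All these elements lie in $\fk_1^\BC$, and their weights are positive on $H$. Hence they annihilate $f$, and in particular
\begin{equation}\label{eq_T}
f(tx)=\Delta_{\bnu}(te)\tau(t)f(x),\qquad t\in T .
\end{equation}
The set $\{\ee^{k_u}te\mid u\in U_2,\ t\in T\}$ has the tangent space $\fn_2^+\oplus U_2$ at $e$, which spans $\fp_2^+$ over $\BC$. So $f(e)$ determines $f$.

Since $e\in\fp_2^+$, Lemma~\ref{lem_key} gives $(C_\nu f)(e)=\bG_\tau\Phi f$. We compute $\Phi f$ in three steps.

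\emph{Step 1: the dependence on $u$ and $z_0$.} The polynomial $f$ is homogeneous. It is annihilated by $U_1$, by $\fp^+(e)_0$, and by $k_u$ for $u\in U_2$. By \eqref{eq_Ad}, $\cJ f$ is therefore invariant under translations by $U_2\oplus\fp^+(e)_0$, and
\[
\cJ f(\ee^{k_u}z)=\tau(\ee^{k_u})\cJ f(z),\qquad u\in U_1 .
\]
Let $u\in U_1$ and $y\in\fn_1^+$. Then $k_ue=u$ and $k_uy=\{u,\bar e,y\}\in U_2$, while $k_u^2$ takes values in $\fp^+(e)_0$. So $\ee^{k_u}(e+\ii y)\equiv e+\ii y+u$ modulo $U_2\oplus\fp^+(e)_0$. This gives
\begin{equation}\label{eq_step1}
\cJ f(e+\ii y+u)=\tau(\ee^{k_u})\cJ f(e+\ii y).
\end{equation}

\emph{Step 2: the integral over $\fn_1^+$.} We claim that
\begin{equation}\label{eq_step2}
\int_{\fn_1^+}\cJ f(e+\ii y)\,dy=\bc(\nu)f(e).
\end{equation}
Consider the real Lie algebra
\[
\fg':=\ii\fn_1^+\oplus\bigl([\fn^+,\overline{\fn^+}]\cap\fk_1^\BC\bigr)\oplus\ii\overline{\fn_1^+}\subset\fg_1^\BC .
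\]
Its simply connected group acts on the tube $\Omega+\ii\fn^+$, and by $\hat\tau$ on $V$-valued functions on the tube. The non-zero $\fa$-weights of $\fg'$ are among $\pm(\epsilon_i+\epsilon_j)$ and $\epsilon_i-\epsilon_j$.

List the pairs $i\le j$ lexicographically. If $(i,j)$ is the $p$-th pair, put $\alpha_p:=\epsilon_i+\epsilon_j$, $Y_p:=\fn^+_{1,ij}$ and $m_p:=m_{ij}$. Define functions on the tube by
\[
f_0:=f,\qquad f_p:=\int_{Y_p}\hat\tau\bigl(\exp(-\ii\bar y)\bigr)f_{p-1}\,dy .
\]
By \eqref{eq_Ad}, $\cJ$ turns $\hat\tau(\exp(-\ii\bar y))$ into the translation $w\mapsto w+\ii y$. So these integrals converge absolutely by \eqref{eq_est}, and the value of the last $f_p$ at $e$ is the left side of \eqref{eq_step2}. A change of variables shows that $f_p$ has the $\fa$-weight $\nu^{(p)}:=\nu+\sum_{q\le p}m_q\alpha_q$.

As $\theta$ decreases from $1$ to $0$, the weights $\alpha_1,\alpha_2,\dots$ become negative on $H+\theta\sum h_j$ one at a time, in this order. The values of $\epsilon_i-\epsilon_j$ do not change. Let $N_p$ be the nilpotent group given by the weights which are positive just after the $p$-th crossing. We claim that $f_p$ is $N_p$-invariant. For $p=0$ this holds because $f\in\cM_\nu$. The group $N_{p-1}\cap N_p$ is given by the weights which are positive at the $p$-th crossing. So it is normalized by $\exp(\ii\overline{Y_p})$, and these two groups generate $N_p$. The claim follows by induction.

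In particular, $f_{p-1}$ is invariant under translations by $\ii Y_p$. Let $h_{ij}:=h_i+h_j$ for $i<j$, and $h_{ii}:=h_i$. For $y\in Y_p$ we have
\[
(e+\ii y)^{-1}=a_ye-\frac{\ii y}{1+\|y\|^2},\qquad a_y:=(1+\|y\|^2)^{-h_{ij}/2}.
\]
Therefore
\[
f_p(e)=\int_{Y_p}\tau(P(e+\ii y))f_{p-1}(a_ye)\,dy
=\int_{Y_p}(1+\|y\|^2)^{\frac12\nu^{(p-1)}(h_{ij})}\,\tau\bigl(P(e+\ii y)a_y\bigr)f_{p-1}(e)\,dy .
\]
Here $P(e+\ii y)a_y=\exp\ii D(\arctan y,\bar e)$ and $-\frac12\nu^{(p-1)}(h_{ij})=s_{ij}$. Thus $f_p(e)=\bc_{ij}(s_{ij})f_{p-1}(e)$, which proves \eqref{eq_step2}.

\emph{Step 3: the integral over $\fn_2^+$.} For $w\in\Omega_2+\ii\fn_2^+$ define $F(w)\in\cP(U_1)\otimes V$ by
\[
F(w)(u):=\int_{\fn_1^+}\cJ f(w+\ii y+u)\,dy .
\]
This is a holomorphic function of $w$ with values in a finite-dimensional space, and it is integrable on $e+\ii\fn_2^+$. By \eqref{eq_step1} and \eqref{eq_step2}, we have $F(e)=\cE\,\bc(\nu)f(e)$.

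By \eqref{eq_Ad}, conjugation by $\omega$ sends $t\in T$ to $\check t$. So \eqref{eq_T} gives $\cJ f(\check tz)=\Delta_{\bnu}(te)\tau(\check t)\cJ f(z)$. The determinant of $\check t$ on $\fn_1^+$ is $\Delta_{-\bde}(te)$, and hence
\[
F(\check te)=\Delta_{\bnu-\bde}(te)\varrho(\check t)F(e).
\]
Each $A_j$ is $\varepsilon_j\lambda$ plus a constant matrix, so Lemma~\ref{lem_gamma}\,(2) applies for large $\lambda$. It writes $F$ as a Laplace transform on $\Omega_2$, and hence on the whole tube over $\Omega_2$. Since $\fn_1^+$ is orthogonal to $e$, Fourier inversion at the point $x=e$ gives
\[
\Phi f=\int_{\fn_2^+}\ee^{(e+\ii y|\bar e)}F(e+\ii y)\,dy=(2\pi)^{n_2}\,\bGa_\varrho(\bnu-\bde)^{-1}F(e).
\]
This completes the proof.
\end{proof}

\subsection{Results on restriction of $\cH_\tau(D,V)$ to subgroups}

Theorem~\ref{thm_main} and Proposition~\ref{prop_PP} give the Parseval--Plancherel-type formula for every holomorphic discrete series representation and every symmetric pair of holomorphic type. For $G_1=K$ we have $\fn_1^+=U_1=0$, and we obtain the vector-valued Faraut--Kor\'anyi formula.

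\begin{Corollary}\label{cor_FK}
Let $e_1,\dots,e_r$ be a Jordan frame of $\fp^+$, and let $f,g\in\cP_V$ be $\widetilde K$-highest weight vectors of weight $\nu$. Then $\langle f,g\rangle_\tau=\langle C_\nu f,g\rangle_F$, where for large $\lambda$
\[
(C_\nu f)(e)=(2\pi)^{(n_2+r)/2}\,\bG_\tau\,\Gamma(A_r)^{-1}\ee^{-\square_{r-1}}\cdots\ee^{-\square_1}\Gamma(A_1)^{-1}f(e).
\]
Here $A_j=\nu_j-\frac12\sum_{i<j}d_{ij}-\frac12d\tau(h_j)$, and $\bG_\tau\in\End V$ is as in Remark~{\rm\ref{rem_G}}.
\end{Corollary}

\subsection{Examples}

\begin{Example}
Let $\fp^+$ be simple and $\tau=\chi^{-\lambda}$. Then $f=\Delta_\bk$ and $\nu_j=k_j+\varepsilon_j\lambda/2$, and $\bc_{ij}(s)$ is proportional to $\Gamma(s-m_{ij}/2)/\Gamma(s)$. Let $k_{ij}:=k_i+k_j$ for $i<j$ and $k_{ii}:=k_i$, and let $s^0_{ij}$ be the value of $s_{ij}$ at $\bk=0$. Since $C=1$ on constants, we get
\[
C_\nu=\prod_j\frac{\varepsilon_j^{k_j}}{\bigl(\varepsilon_j\lambda-\delta_j-\frac12\sum_{i<j}d_{ij}\bigr)_{k_j}}\ \prod_{i\le j}\frac{\bigl(s^0_{ij}-\frac12m_{ij}\bigr)_{k_{ij}}}{(s^0_{ij})_{k_{ij}}} .
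\]
Inserting the multiplicities gives \cite[Theorems 5.1 and 6.1]{N2}. The formula for tensor products, \cite[Theorem 8.4]{N2}, follows in the same way from Remark~\ref{rem_c}\,(2) with $m_{jj}=1$.
\end{Example}

\begin{Example}\label{ex_Sp}
Let $G=\mathrm{Sp}(2,\BR)$ and $G_1=K$. Let $V=\operatorname{Sym}(2,\BC)$, with $\tau(k)v=\det(k)^{-\lambda}\,{}^tk^{-1}vk^{-1}$. For $k_1\ge k_2\ge1$, the polynomials $\Delta_\bk(x)E_{11}$ and $\Delta_\bk(x)x_{11}x^{-1}$ span $\cM_\nu$, where $\bnu=(k_1+1+\frac\lambda2,\,k_2+\frac\lambda2)$. Evaluation at $e=I$ identifies $\cM_\nu$ with $\BC E_{11}\oplus\BC E_{22}$. In this basis,
\[
A_1=\begin{pmatrix}\lambda+k_1+2&0\\0&\lambda+k_1+1\end{pmatrix},\quad
A_2=\begin{pmatrix}\lambda+k_2-\frac12&0\\0&\lambda+k_2+\frac12\end{pmatrix},\quad
\square_1=\begin{pmatrix}0&0\\ \frac12&0\end{pmatrix}.
\]
The operator $\bG_\tau$ commutes with $\mathrm O(2)$, so it is determined by the condition $CE_{11}=E_{11}$. Corollary~\ref{cor_FK} then gives
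\[
C_\nu^{-1}=(\lambda+2)_{k_1-1}\bigl(\lambda+\tfrac12\bigr)_{k_2-1}
\begin{pmatrix}\lambda+k_1+1&0\\ \frac12&\lambda+k_2-\frac12\end{pmatrix}
\begin{pmatrix}\lambda-\frac12&-\frac12\\ -\frac12&\lambda-\frac12\end{pmatrix}.
\]
For $\bk=(1,1)$ this is the matrix in the introduction. The discriminant of its characteristic polynomial is $\frac14(9\lambda^2-2\lambda+9)$, which is not a square.
\end{Example}

\section{Case $G_1$ is not necessarily symmetric}\label{sec_det}

We return to an arbitrary subalgebra $\fg_1\ni\ii Z$, as in Section~\ref{sub_res}. Take a Cartan subalgebra $\ft\supset\ft_1$ of $\fk$ and a positive system of $\fk$. Extend the positive systems of $\fk$ and $\fk_1$ to $\fg$ and $\fg_1$ by adding the sets $\Delta(\fp^+)$ and $\Delta(\fp_1^+)$ of roots in $\fp^+$ and $\fp_1^+$. Let $\rho$ and $\rho_1$ be the half sums of positive roots. The inner products of weights are dual to the restrictions of $(\cdot|\cdot)$ to $\ft^\BC$ and $\ft_1^\BC$. Let $\mu$ be the highest weight of $\tau$.

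For integral weights $\xi$ of $\fk$ and $\eta$ of $\fk_1$, not necessarily dominant, let $\Theta(\xi)$ and $\Theta_1(\eta)$ be given by Weyl's character formula. Define integers $m(\xi,\eta)$ by
\[
\Theta(\xi)|_{\widetilde K_1}\cdot\ch\cP(\fp_2^+)=\sum_{\eta\text{ dominant}}m(\xi,\eta)\,\Theta_1(\eta).
\]
Extend them by $m(\xi,w(\eta+\rho_1)-\rho_1)=\operatorname{sgn}(w)\,m(\xi,\eta)$ for $w$ in the Weyl group of $\fk_1$, and by $0$ where $\Theta_1(\eta)=0$. Up to sign these are branching multiplicities, and $m(\mu,\nu)=\dim\cM_\nu$.

\begin{Theorem}\label{thm_det}
As rational functions of $\lambda$, we have
\[
\det C_\nu=\frac{\displaystyle\prod_{\gamma\in\Delta(\fp_1^+)}\ \prod_{n\ge1}\Bigl(-(\nu+\rho_1,\gamma)-\frac n2(\gamma,\gamma)\Bigr)^{m(\mu,\,\nu+n\gamma)}}
{\displaystyle\prod_{\beta\in\Delta(\fp^+)}\ \prod_{n\ge1}\Bigl(-(\mu+\rho,\beta)+\frac n2(\beta,\beta)\Bigr)^{m(\mu-n\beta,\,\nu)}} .
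\]
\end{Theorem}

The products are finite, since only $n\le\mu(Z)-\nu(Z)$ contribute.

\begin{Corollary}
If $\cH(D_1,W_\nu)$ occurs in $\cH_\tau(D,V)$ with multiplicity one, then its Parseval--Plancherel constant $C_\nu$ is the right side of Theorem~{\rm\ref{thm_det}}.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm_det}]
We work in degrees at most $\mu(Z)-\nu(Z)$, and take $\lambda$ large. For an operator $A$ preserving the $\ft_1$-weight spaces, with positive determinants on them, put
\[
\ell(A):=\sum_\eta\log\det(A|_\eta)\,\ee^\eta .
\]
Let $L_{\beta,n}(\xi):=\frac n2(\beta,\beta)-(\xi+\rho,\beta)$, and define $L^1_{\gamma,n}$ likewise for $\fg_1$.

Jantzen's formula \cite[Satz 2]{J2} states that the determinant of the contravariant form on a $\ft$-weight space of $\cP_V$ is a constant times $\prod_{\beta,n}L_{\beta,n}(\mu)^{e_{\beta,n}}$. Here $e_{\beta,n}$ is the coefficient of that weight in $\Theta(\mu-n\beta)\ch\cP(\fp^+)$, and the constant does not depend on $\lambda$. The determinant of $S$ and the factors $L_{\beta,n}(\mu)$ are monic in $\lambda$, so the constant for $S$ is $1$. Thus
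\begin{equation}\label{eq_Jan}
\ell(S)=\ch\cP(\fp^+)\sum_{\beta,n}\log L_{\beta,n}(\mu)\,\Theta(\mu-n\beta).
\end{equation}
Let $S_1$ be the operator on $\cP(\fp_1^+)\otimes\cN$ defined like $S$, for $\fg_1$ and the fiber $\cN$. In the same way,
\begin{equation}\label{eq_Jan1}
\ell(S_1)=\ch\cP(\fp_1^+)\sum_{\eta\text{ dominant}}m(\mu,\eta)\sum_{\gamma,n}\log L^1_{\gamma,n}(\eta)\,\Theta_1(\eta-n\gamma).
\end{equation}

We identify $\cP(\fp_1^+)\otimes\cN$ with $\cP_V$, and define an operator $\Psi$ on it by $\Psi(p\otimes f):=p\cdot S^{-1}f$. Then $S\Psi(p\otimes f)=d\hat\tau(p)f$, where $p$ is regarded as an element of $\mathcal U(\fp_1^-)$. Hence by \eqref{eq_S},
\[
\bigl\langle\Psi^*S\Psi(p\otimes f),p'\otimes f'\bigr\rangle_F=\bigl\langle d\hat\tau(p)f,d\hat\tau(p')f'\bigr\rangle_\tau .
\]
Since $\fp_1^+$ annihilates $f$ and $f'$, the right side is $\langle d\hat\tau(q)f,f'\rangle_\tau=\langle d\hat\tau(q)Cf,f'\rangle_F$, where $q\in\mathcal U(\fk_1^\BC)$ is the projection of $p'^*p$ along $\fp_1^-\mathcal U(\fg_1^\BC)+\mathcal U(\fg_1^\BC)\fp_1^+$. This is the contravariant form of $\fg_1$, evaluated at $p\otimes Cf$ and $p'\otimes f'$. So
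\[
\Psi^*S\Psi=S_1(1\otimes C).
\]
Now $S^{-1}f-Cf$ vanishes on $\fp_2^+$. Hence $\Psi$ is triangular with respect to the degree in $\fp_1^+$, with diagonal part $1\otimes C$. Taking determinants on the weight spaces, we get
\[
\ch\cP(\fp_1^+)\,\ell(C)=\ell(1\otimes C)=\ell(S_1)-\ell(S).
\]

We insert \eqref{eq_Jan} and \eqref{eq_Jan1}, divide by $\ch\cP(\fp_1^+)$, and compare the coefficients of $\Theta_1(\nu)$. On the left we get $\log\det C_\nu$. The contribution of \eqref{eq_Jan} gives the denominator. A term of \eqref{eq_Jan1} contributes exactly when $\eta-n\gamma+\rho_1=w(\nu+\rho_1)$ for some $w$ in the Weyl group of $\fk_1$, and then with the sign of $w$. Put $\gamma':=w^{-1}\gamma$, so that $\eta+\rho_1=w(\nu+n\gamma'+\rho_1)$. Then
\[
\operatorname{sgn}(w)\,m(\mu,\eta)=m(\mu,\nu+n\gamma'),\qquad L^1_{\gamma,n}(\eta)=-(\nu+\rho_1,\gamma')-\frac n2(\gamma',\gamma').
\]
Each pair $(\gamma',n)$ with $\Theta_1(\nu+n\gamma')\ne0$ arises exactly once. This gives the numerator.
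\end{proof}

For $\bk=(1,1)$ in Example~\ref{ex_Sp}, the theorem gives $\det C_\nu^{-1}=(\lambda-1)\lambda(\lambda+\frac12)(\lambda+2)$, in agreement with the matrix found there.

\section{Case $(G,G_1)$ is symmetric of anti-holomorphic type}\label{sec_anti}

Now let $\sigma$ be an antilinear involution of the triple system, with fixed space $\fp_\BR$. Let $e_1,\dots,e_r$ be a Jordan frame of the real triple system $\fp_\BR$, and let $e:=\sum e_j$. Then $\fp^+(e)_0=0$. We apply Section~\ref{sub_gamma} to $\fn_2^+:=\fn^+\cap\fp_\BR$.

The space $G_1/K_1$ is realized as the totally real submanifold $Y:=\cS\cap\fp_\BR$. Let $N_1:=N_e^\sigma$. Taking fixed points in $\cS=N_e\Omega$, we see that $N_1T$ acts simply transitively on $Y$. Define $\bde$ by $\Det(\Ad(t)|_{\operatorname{Lie}N_1})=\Delta_{\bde}(te)$. Then the invariant measure on $Y$ is $d^*(nx)=\Delta_{-\bde}(x)\,dn\,d^*x$.

Let $R$ be the restriction of holomorphic functions to $Y$. It is injective, and the \emph{Berezin transform} $\cB=RR^*$ is given by
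\[
\cB f(z)=\int_Y\cK(z,\zeta)\cK(\zeta,\zeta)^{-1}f(\zeta)\,d^*\zeta .
\]
For large $\lambda$ one has $\|F\|_\cS=\|\cB^{-1/2}RF\|_{L^2}$. As in the scalar case \cite{Z}, the Parseval--Plancherel problem is therefore to find the symbol of $\cB$, that is, its action on the plane waves
\[
f_{\bs,v}(nte):=\Delta_\bs(te)\,\tau(\kappa(n)t)v,\qquad\bs\in\BC^r,\ v\in V .
\]
Here $\kappa(n)$ is the linear part of $n\in N_1$.

Let $\check\bGa_\varrho(\bs)$ be the gamma function of Lemma~\ref{lem_gamma} for the reversed frame, with $s_j$ still attached to $e_j$. Thus $\check\bGa_\varrho(\bs)=\int_{\Omega_2}\ee^{-(e|\bar\xi)}\Delta_{-\bs}(te)\varrho(t)\,d^*\xi$, where $\xi=\check te$. Put
\[
\Xi(x'+x):=\int_{N_1}\cK(x',nx)\,\tau(\kappa(n))^{*-1}dn,\qquad x,x'\in\Omega_2 .
\]
The integral depends only on $x'+x$, by \eqref{eq_shift} and because $N_1$ commutes with translations by $\fn^+$. Let $T$ act on $\End V$ by $X\mapsto\tau(t)X\tau(t)^*$, and define the constant matrix $\mathbf H_\tau:=\check\bGa_{\End V}(-\bde)^{-1}\Xi(e)$.

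\begin{Theorem}\label{thm_anti}
Let $\bs\in\BC^r$, and let $\lambda$ be large in terms of $\Re\bs$. Then $\cB f_{\bs,v}=f_{\bs,\mathbf b(\bs)v}$, where
\[
\mathbf b(\bs)=\check\bGa_\tau(-\bs)\,\mathbf H_\tau\,\bGa_\tau(\bs-\bde)\,\tau(P(2e))^{-1}.
\]
\end{Theorem}

\begin{proof}
For $g\in N_1T$ we have $\cK(gz,g\zeta)=\tau(\kappa(g))\cK(z,\zeta)\tau(\kappa(g))^*$, and $\cK(e,e)=\tau(P(2e))$. If $ge=c_ex$, then
\[
\bigl\|\cK(e,ge)\tau(\kappa(g))^{*-1}\bigr\|\le\const\bigl\|\tau(B(x,\bar x))^{-1/2}\bigr\|\le\const h(x)^{\lambda/2-N}.
\]
The function $|\Delta_\bs|$ and the invariant density on $D\cap\fp_\BR$ are bounded by powers of $h(x)^{-1}$. Along an $N_1$-orbit, $h(x)$ is proportional to $|\det(w+e)|^{-2}$. Hence the integrals defining $\cB f_{\bs,v}$ and $\Xi$ converge absolutely.

Since $\cB$ commutes with $N_1T$, we have $\cB f_{\bs,v}=f_{\bs,\mathbf b(\bs)v}$ with $\mathbf b(\bs)v=\cB f_{\bs,v}(e)$. That is,
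\[
\mathbf b(\bs)\,\tau(P(2e))=\int_{\Omega_2}\Xi(e+x)\,\Delta_{\bs-\bde}(x)\,\tau(\check t_x)\,d^*x .
\]
The substitution $n\mapsto tnt^{-1}$ gives $\Xi(te)=\Delta_{\bde}(te)\tau(t)\Xi(e)\tau(t)^*$. So Lemma~\ref{lem_gamma}\,(2), for the reversed frame, gives
\[
\Xi(e+x)=\int_{\Omega_2}\ee^{-(e+x|\bar\xi)}\Delta_{\bde}(te)\,\tau(t)\mathbf H_\tau\tau(t)^*\,d^*\xi,\qquad\xi=\check te .
\]
We insert this and substitute $x\mapsto tx$. Since $\tau(t)^*\tau(\check t)=1$, the integrand of the double integral becomes
\[
\ee^{-(e|\bar\xi)}\Delta_\bs(te)\tau(t)\cdot\mathbf H_\tau\cdot\ee^{-(e|\bar x)}\Delta_{\bs-\bde}(x)\tau(\check t_x).
\]
This is absolutely integrable by Lemma~\ref{lem_gamma}\,(1), and its integral is $\check\bGa_\tau(-\bs)\,\mathbf H_\tau\,\bGa_\tau(\bs-\bde)$.
\end{proof}

\end{document}
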